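\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[bookmarks=true]{hyperref}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\proof}{\noindent{\sc Proof.\ \ }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Macroscopic stability at all times and hydrodynamics
for kernels with a finite first moment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Mountford, Ravishankar \& Saada (2010) proved macroscopic stability, on a
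bounded macroscopic time interval, for one-dimensional conservative attractive
systems with nonfinite range kernels. They deduced strong hydrodynamics under a
third moment condition. We remove the restriction on time whenever the flux is
not affine near density zero, which covers every irreducible exclusion process
with a finite nonzero mean. With no condition on the flux or the drift, we also
prove stability for infinite configurations, inhomogeneous rates and two
slightly different dynamics. This gives, under a first moment only, exponential
bounds for the hydrodynamic limit and strong hydrodynamics in an ergodic
environment. Examples show that the moment condition cannot be lowered and that
the condition on the flux cannot be omitted.
\end{abstract}

\section{Introduction}

This note concerns conservative attractive particle systems on $\IZ$ whose
jumps may be arbitrarily long. The constructive method of
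\cite{bgrs1,bgrs2,bgrs3,bgrs4} derives their Euler hydrodynamics without
explicit invariant measures. It rests on macroscopic stability: two coupled
systems which start macroscopically close remain so. For finite range kernels
they remain close forever. For nonfinite range kernels, Mountford, Ravishankar
and Saada \cite{mrs} obtained stability over a bounded macroscopic time, and
hydrodynamics under a third moment condition which they suspected not to be
optimal. We address both restrictions.

The model is as follows. Configurations belong to $\{0,\dots,K\}^\IZ$, and the
generator is
\be\label{generator}
\mathcal Lf(\eta)=\sum_{x,y\in\IZ}p(y-x)\,b(\eta(x),\eta(y))
\,[f(\eta^{x,y})-f(\eta)].
\ee
Here $\eta^{x,y}$ is $\eta$ with one particle moved from $x$ to $y$,
$\eta^{x,x}=\eta$, and $p$ is a probability on $\IZ$. Unless otherwise stated,
we assume:
\begin{description}
\item[\rm\em (A1)] the support of $p$ has greatest common divisor $1$;
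\item[\rm\em (A2)] $\mu_1=\sum_z|z|p(z)<\infty$;
\item[\rm\em (A3)] $b(0,\cdot)=b(\cdot,K)=0$ and $b(1,K-1)>0$;
\item[\rm\em (A4)] $b(i,j)$ is nondecreasing in $i$ and nonincreasing in $j$.
\end{description}
These are the assumptions of \cite{mrs}, except that the mean
$\mu=\sum_zzp(z)$ need not be positive.

The extremal elements of the set of invariant and shift-invariant measures form
a stochastically increasing family $(\nu^\rho,\rho\in\mathcal R)$. The set
$\mathcal R\subset[0,K]$ is closed and contains $0$ and $K$, and $\nu^\rho$ has
a.s.\ density $\rho$; see \cite[Proposition 3.1]{bgrs2}, \cite{mrs} and
\cite[Proposition 3.1]{bgrs4}.\footnote{Irreducibility in \cite{bgrs4} is
slightly stronger than (A1). It serves to exclude opposite discrepancies under
an invariant, shift-invariant coupling. Under (A1) the same argument excludes
them at all large distances. This is enough, since under a shift-invariant law
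the discrepancies of a given sign are either absent or infinitely many.} The
macroscopic flux is
\be\label{flux}
G(\rho)=\nu^\rho[j],\qquad j(\eta)=\sum_zzp(z)b(\eta(0),\eta(z)),
\ee
for $\rho\in\mathcal R$, with affine interpolation across the gaps of
$\mathcal R$. It has Lipschitz constant $V=2\|b\|_\infty\mu_1$.

We shall couple systems with different rates. A \emph{rate family}
$r=(r_{x,y})_{x\ne y}$ consists of nonnegative functions on $\{0,\dots,K\}^2$
with $r_{x,y}(0,\cdot)=r_{x,y}(\cdot,K)=0$ and
\[
\|r\|:=\sum_k|k|\sup_{x,i,j}|r_{x,x+k}(i,j)|<\infty .
\]
The Harris system is a family of independent Poisson processes
$\mathcal N^{x,y}$ of unit intensity on $(0,\infty)^2$. At
$(t,v)\in\mathcal N^{x,y}$, a particle goes from $x$ to $y$ if
$v\le r_{x,y}(\eta_{t^-}(x),\eta_{t^-}(y))$. The relevant points which straddle
a given bond arrive at rate at most $\|r\|$. So on bounded time intervals $\IZ$
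splits into finite noninteracting pieces, and the process is well defined. All
processes are built on this one system. For \eqref{generator} this is the basic
coupling.

A \emph{height function} $h_t$ of $\eta_t$ is continuous on $\IR$, with slope
$-\eta_t(x)$ on $[x,x+1]$, and such that $h_t(x)-h_0(x)$ is the net number of
jumps from $(-\infty,x)$ to $[x,\infty)$ up to time $t$, for $x\in\IZ$. For
finite configurations we take $h_t(x)=\sum_{y\ge x}\eta_t(y)$. Given two
processes $\eta^1_.,\eta^2_.$, we put
\[
\Phi_t=h^1_t-h^2_t .
\]

Macroscopic stability says that $\sup_x\Phi_t(x)$ hardly increases. Bramson and
Mountford \cite{bm} introduced it, and proved it for all $t\ge0$, for finite
range exclusion processes. The main theorem of \cite{mrs} assumes $\mu>0$ and
\be\label{support}
\eta^1_0(x)=\eta^2_0(x)=0\quad\mbox{for }|x|\ge LN,
\ee
and states that, for each $t\in[0,N]$,
\be\label{old}
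\Prob\big(\sup\Phi_t>\sup\Phi_0+\epsilon N\big)\le Ce^{-cN}.
\ee

Strong (that is, almost sure) hydrodynamics from general profiles was proved
for finite range in \cite{bgrs3}, and under a third moment in \cite{mrs}. It
was extended to random environments, again under a third moment, in
\cite{bgrs4}. To our knowledge the third moment has not been
lowered.\footnote{The survey \cite{bgrs5} quotes the theorem of \cite{bgrs3}
without its finite range hypothesis, but then names the third moment as the
known extension to nonfinite range.} A first moment is known to suffice for
$\mathcal R$-valued Riemann data \cite{bgrs3}. Weak laws for power law kernels
and product invariant measures are given in \cite{ss}.

Section \ref{results} contains the statements. In Section \ref{discrepancies}
we construct a Lyapunov functional for the discrepancies, which replaces the
labelling of \cite{bm,mrs}. Section \ref{hydro} treats hydrodynamics, and
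Section \ref{large} stability at all times. Examples and counterexamples are in
Section \ref{remaining}.

\section{The results}\label{results}

We call a rate family $r$ \emph{admissible} if each $r_{x,y}$ is monotone as in
(A4), and if there are a finite set $\Sigma\subset\IZ\setminus\{0\}$ with
greatest common divisor $1$, a number $r_0>0$ and a function $q$ such that, for
all $x$,
\[
r_{x,x+k}(1,K-1)\ge r_0\ \ (k\in\Sigma),\qquad r_{x,x+k}\le q(k)\ \ (k\neq0),
\]
with $m:=\sum_k|k|q(k)<\infty$. The rates in \eqref{generator} are admissible.

\begin{thm}\label{th:stab}
Let $r$ be admissible and $\epsilon>0$. There are $c,C,\delta>0$, depending
only on $\epsilon,K,\Sigma,r_0,q$, such that the following hold for all
$a\ge0$.

(a) If $\eta^1_.,\eta^2_.$ have rates $r$ and
$n=\sum_x|\eta^1_0(x)-\eta^2_0(x)|<\infty$, then
\[
\Prob\big(\exists t\ge0:\ \sup\Phi_t>\sup\Phi_0+a+\epsilon t\big)\le Cne^{-ca}.
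\]

(b) If $\eta^i_.$ has rates $r^i$ with $\|r^i-r\|\le\delta$, $i=1,2$, then for
arbitrary initial configurations
\[
\Prob\big(\exists t\ge0,\,x\in\IR:\
\Phi_t(x)>\sup\Phi_0+a+\epsilon(t+|x|)\big)\le Ce^{-ca}.
\]
\end{thm}

Part (a) contains \eqref{old}. In part (b) the rates $r^i$ need not be
attractive. Our next result removes the time restriction from \eqref{old}
altogether, under the assumption
\begin{description}
\item[\rm\em (A5)] there is no $\rho_0>0$ such that $G$ is affine on $[0,\rho_0]$.
\end{description}

\begin{thm}\label{th:all}
Assume (A1)--(A5), and let $L,\epsilon>0$. There are $c,C,T>0$ such that, for
all $N$ and all processes with generator \eqref{generator} satisfying
\eqref{support},
\be\label{alltime}
\Prob\Big(\sup_{t\ge0}\,\sup_x\Phi_t(x)>\sup_x\Phi_0(x)+\epsilon N\Big)
\le Ce^{-cN}.
\ee
Moreover, outside probability $Ce^{-cN}$, for all $t\ge TN$,
\be\label{order}
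\min\Big\{\sum_x(\eta^1_t(x)-\eta^2_t(x))^+,\
\sum_x(\eta^1_t(x)-\eta^2_t(x))^-\Big\}\le\epsilon N.
\ee
\end{thm}

\begin{prop}\label{pr:A5}
Assumption (A5) holds in each of the following cases.

(i) $\mu\neq0$, and the $\nu^\rho$, $0<\rho<K$, are the product measures with
marginals proportional to $(\pi_i\vartheta^i)_{0\le i\le K}$, $\vartheta>0$,
for fixed $\pi_i>0$. This includes simple exclusion and the misanthrope
processes of \cite{coc}.

(ii) $p$ is carried by the positive integers and $b(i,0)\le i\,b(1,0)$ for all
$i$. This includes totally asymmetric $K$-exclusion with any such kernel.
\end{prop}

We do not know whether $\mu\ne0$ implies (A5) for every $b$. The hydrodynamic
results below do not need (A5).

For $U$ with $-K\le U'\le0$, let $S_tU=S^G_tU$ be the viscosity solution of
$\partial_tU=G(-\partial_xU)$ started from $U$. Then $u=-\partial_xS_tU$ is the
entropy solution, with datum $-U'$, of
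\be\label{claw}
\partial_tu+\partial_x[G(u)]=0.
\ee

\begin{thm}\label{th:exp}
Assume (A1)--(A4). For each $\epsilon>0$ there are $c,C>0$ such that, for every
initial configuration and every $a\ge0$,
\[
\Prob\big(\exists t\ge0,\,x\in\IR:\
|h_t(x)-S_th_0(x)|>a+\epsilon(t+|x|)\big)\le Ce^{-ca}.
\]
\end{thm}

Thus a macroscopic deviation from the hydrodynamic limit has probability at
most $Ce^{-cN}$, uniformly in the initial configuration. Together with the
comparison principle \eqref{compare} below, this gives a local form of
stability which does not depend on the coupling.

\begin{cor}
For any coupling of two processes with generator \eqref{generator} and
arbitrary initial configurations, outside probability $2Ce^{-ca}$,
\[
\Phi_t(x)\le\sup_{|y-x|\le Vt}\Phi_0(y)+2a+2\epsilon(t+|x|)
\quad\mbox{for all }t\ge0,\ x\in\IR.
\]
\end{cor}

Let $\alpha^N(\eta)=N^{-1}\sum_y\eta(y)\delta_{y/N}$. The next theorem gives
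the strong hydrodynamic limits of \cite{mrs} and \cite[Theorem 2.1]{bgrs4} with
the first moment in place of the third. The first moment is already needed to
write \eqref{flux}.

\begin{thm}\label{th:strong}
Assume (A1)--(A4). Let $\cQ$ be a shift-ergodic law for environments
$\omega\in[\omega_0,1/\omega_0]^\IZ$, where $0<\omega_0\le1$. There is a
Lipschitz function $G^\cQ$, depending only on $p,b,\cQ$ and equal to $G$ when
$\omega\equiv1$, with the following property.

Let $(\eta^N_0)_{N\in\IN}$ be random configurations, independent of the Harris
system, such that $\alpha^N(\eta^N_0)\to u_0(x)dx$ vaguely a.s. Then, for
$\cQ$-a.e.\ $\omega$, the processes with rates $\omega(x)p(y-x)b(\cdot,\cdot)$
a.s.\ satisfy
\[
\lim_{N\to\infty}\alpha^N(\eta^N_{Nt})=u(x,t)dx
\]
vaguely, uniformly on bounded time intervals. Here $u$ is the entropy solution
of \eqref{claw} with flux $G^\cQ$ and datum $u_0$.
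\end{thm}

The last result shows the limits of the stability theorems.

\begin{thm}\label{th:sharp}
Consider simple exclusion, $K=1$ and $b(i,j)=i(1-j)$. Let $\psi\ge0$ satisfy
$\psi(s)=o(s)$ as $s\to\infty$. There are a kernel $p$ satisfying (A1),
integers $N_k\to\infty$, times $t_k$ and pairs of initial configurations vacant
outside $[-N_k,N_k)$, such that $\sup\Phi_0=0$ and
\[
\Prob\big(\Phi_{t_k}(0)>N_k/80\big)\ge1/80\quad\mbox{for all }k.
\]
They can be chosen to satisfy either one of the following:

(i) $\sum_z\psi(|z|)p(z)<\infty$ and $t_k\le N_k$;

(ii) $\mu_1<\infty$, $\mu=0$ and $\psi(t_k)=o(N_k)$.
\end{thm}

By (i), even \eqref{old} fails under every moment condition of lower order than
(A2). By (ii), the term $\epsilon t$ in Theorem \ref{th:stab}(a) cannot be
replaced by a sublinear function common to all kernels, and (A5) cannot be
dropped from Theorem \ref{th:all}.

\section{Discrepancies}\label{discrepancies}

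Fix an admissible $r$ and $\epsilon>0$. Write $d=\eta^1-\eta^2$, so that
$\Phi(z)-\Phi(z+1)=d(z)$. Site $z$ carries $d^+(z)$ positive and $d^-(z)$
negative discrepancies. A \emph{transition} at $(x,y)$ moves a particle from
$x$ to $y$ in one configuration or in both. We denote by $\partial F$ the
resulting increment of a function $F$ of the state.

Suppose that both systems have rates $r$. By monotonicity, $\eta^1$ can jump
alone only if $d(x)>0$ or $d(y)<0$, and symmetrically for $\eta^2$. So a
transition which changes $d$ either moves one discrepancy between $x$ and $y$,
or removes two opposite discrepancies located at $x$ and $y$. The second case
is a \emph{coalescence}.

For $y-x\in\Sigma$, the \emph{push} at $(x,y)$ moves a particle from $x$ to $y$
in each configuration in which $x$ is not empty and $y$ is not full. It is the
effect of any point $(t,v)\in\mathcal N^{x,y}$ with $v\le r_0$, so its rate is
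at least $r_0$. The following is a version of \cite[Lemma 3.1]{bm}; the idea
goes back to \cite{lig}.

\begin{lemma}\label{lem:push}
There is $M_0\ge1$ with the following property. Any two sites at distance at
least $M_0$ are joined by a finite path such that, if the two sites carry
opposite discrepancies, some sequence of pushes along the path produces a
coalescence.
\end{lemma}

\proof
The semigroup generated by $\Sigma$ contains $k$ or $-k$ for every large $k$.
After erasing loops, we get a self-avoiding path with steps in $\Sigma$ from
one of the sites to the other. Push along its edges as long as something moves.
This terminates, because particles only advance along the path. At the end, in
both configurations, each nonempty site of the path other than the last is
followed by a full site. Two such configurations are ordered on the path. Both
signs were present at the start, so a coalescence has occurred.
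\qed

Choose $R\ge1$ such that $\tau:=\sum_{|k|>R}|k|q(k)\le\epsilon/32$, and set
$M=R+M_0$. Choose $B\ge2M$ so that, for sites in $[-2M,2M]$, the paths of Lemma
\ref{lem:push} lie in $[-B,B]$. Let $\Lambda_z=[z-B,z+B]$. We take parameters
$\lambda>0$ and $0\le\beta\le1$ with
\be\label{lambda}
\lambda(K+1)(2B+1)\le\log2 .
\ee
Constants in this section do not depend on $\lambda$, $\beta$ or the
configurations. We work in one of two settings:
\be\label{settings}
\beta>0\mbox{ and }\sup\Phi_0<\infty,\qquad\mbox{or}\qquad
\beta=0\mbox{ and }\sum_z|d_0(z)|<\infty.
\ee

For $z\in\IZ$ define
\[
\Psi(z)=\Phi(z)+\sum_{y=z}^{z+M}d^-(y)-\beta|z|,\qquad w(z)=e^{\lambda\Psi(z)}.
\]
The middle term displaces the negative discrepancies relative to the positive
ones. It plays the role of the offset $M_0$ in the windows of \cite{mrs}: very
close opposite discrepancies may be unable to coalesce. Set
\begin{align*}
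\sigma^+(z)&=d^+(z)+\beta,& P(z)&=w(z)\big(1-e^{-\lambda\sigma^+(z)}\big),\\
\sigma^-(z)&=d^-(z+M)+2\beta\one_{\{z\le0\}},&
Q(z)&=w(z)\big(1-e^{-\lambda\sigma^-(z)}\big).
\end{align*}
We have $\Psi(z)-\sigma^+(z)=\Psi(z+1)-\sigma^-(z+1)$, that is,
$w(z)-P(z)=w(z+1)-Q(z+1)$. Summation gives
\be\label{W}
W:=w(+\infty)+\sum_zP(z)=w(-\infty)+\sum_zQ(z),\qquad W\ge\sup_zw(z).
\ee
The limits $w(\pm\infty)$ are unchanged by transitions. If $\beta=0$, the sums
have finitely many nonzero terms. If $\beta>0$, then $w$ is summable at all
times, as is checked in the proof of Proposition \ref{pr:W} below.

\begin{prop}\label{pr:W}
There are $\lambda_0,\beta_0,\delta_0>0$ and $0<\theta\le\lambda_0$ with the
following property. Let $0<\lambda\le\lambda_0$ and $0\le\beta\le\beta_0$,
assume \eqref{settings}, and let $\eta^i_.$ have rates $r^i$ with
$\|r^i-r\|\le\delta_0\lambda\beta$. Then for all real $a$,
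\[
\Prob\big(\exists t\ge0:\ W_t>2W_0\,e^{\lambda(a+\epsilon t)}\big)
\le e^{-\theta a}.
\]
\end{prop}

The fact that $\theta$ does not depend on $\lambda$ will be essential in
Section \ref{large}, where $\lambda$ is of order $1/N$.

We begin with some elementary bounds. Since $|\Psi(z)-\Psi(z+1)|\le K+1$,
condition \eqref{lambda} gives
\be\label{slow}
w(z)\le2w(z')\quad\mbox{if }|z-z'|\le2B+1,
\ee
\be\label{PQ}
\tfrac12\lambda\sigma^+w\le P\le\lambda\sigma^+w,\qquad
\tfrac12\lambda\sigma^-w\le Q\le\lambda\sigma^-w.
\ee
Let $\mathcal D$ be the set of $z$ such that $\Lambda_z$ contains a
discrepancy. If this discrepancy is at $y$, then $\lambda w(z)$ is at most
$4P(y)$ or $4Q(y-M)$, according to its sign. Hence
\be\label{near}
\lambda\sum_{z\in\mathcal D}w(z)\le8(2B+1)W.
\ee

Let $D(z)\in\{1,2,\dots,\infty\}$ be the least number of pushes inside
$\Lambda_z$ needed to produce a coalescence. There are finitely many pairs of
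configurations on $\Lambda_z$, so the finite values of $D(z)$ are bounded by a
constant $D^*$. Put
\[
H=(2B+2)m,\qquad\Gamma=4(2H+1)/r_0>1,\qquad f(z)=\Gamma^{-D(z)},
\]
\[
Y=\sum_zw(z)f(z),\qquad Y_1=\sum_{z:\,D(z)=1}w(z).
\]
Fix $\kappa>0$ with $16(2B+1)\kappa\le1$ and $8(2B+1)(2H+1)\kappa\le r_0$. Our
Lyapunov functional is
\[
\cW=W-\kappa\lambda Y.
\]
Since $f$ vanishes off $\mathcal D$, \eqref{near} gives $W/2\le\cW\le W$.

To obtain exponential bounds we estimate slightly more than its drift. Let
$\phi(s)=\max(2s,s/2)$ and
\[
\cA F=\sum_{\rm transitions}{\rm rate}\cdot\phi(\partial F).
\]
The function $\phi$ is increasing, subadditive and positively homogeneous, so
$\cA$ is subadditive and positively homogeneous. In the next two lemmas both
systems have rates $r$.

\begin{lemma}\label{lem:W}
$\displaystyle\cA W\le(8\tau+C\beta)\lambda W+C\lambda^2Y
-\frac{r_0\lambda}{8(2B+1)}\,Y_1$.
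\end{lemma}

\proof
Consider a transition at $(x,y)$, and let $I=(x\wedge y,x\vee y]\cap\IZ$. If
$d$ does not change, neither does $W$. There are three other cases.

[a] \emph{A positive discrepancy moves.} Then $\Psi$ is shifted by $1$ or by
$-1$ on $I$, and $\sigma^-$ is unchanged. By the second expression in
\eqref{W},
\[
\partial W=(e^{\pm\lambda}-1)\sum_{z\in I}Q(z)\le U_1:=2\lambda\sum_{z\in I}Q(z).
\]

[b] \emph{A negative discrepancy moves.} Suppose it moves to the right. Then
$\Phi(z)$ changes by $-\one_I(z)$, and the sum in $\Psi(z)$ changes by
$\one_I(z)-\one_I(z+M+1)$. For a move to the left the signs are reversed. So
$\Psi$ is shifted by $1$ or by $-1$ on $I-M-1$, and $\sigma^+$ is unchanged. By
the first expression in \eqref{W},
\[
\partial W\le U_1:=2\lambda\sum_{z\in I-M-1}P(z).
\]

[c] \emph{A coalescence occurs.} Let $y^*\in\{x,y\}$ be the site of the
negative discrepancy. First move the positive discrepancy to $y^*$, and let the
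two coexist there. Identity \eqref{W} only uses
$\Phi(z)-\Phi(z+1)=d^+(z)-d^-(z)$, so [a] applies to this step. Then delete the
two discrepancies. This lowers $\Psi$ by $1$ on $[y^*-M,y^*]$ and lowers
$\sigma^+(y^*)$ by $1$. No $P(z)$ increases. The term $P(y^*)$ decreases by
$1-e^{-\lambda}$ times the intermediate value of $w(y^*)$, and that value is at
least $e^{-\lambda}w(y^*)$. Therefore
\[
\partial W\le U_1-U_2,\qquad U_2:=\lambda w(y^*)/2,
\]
with $U_1$ as in [a].

Setting $U_2=0$ in [a] and [b], we get
\be\label{split}
\cA W\le2\sum{\rm rate}\cdot U_1-\tfrac12\sum{\rm rate}\cdot U_2 .
\ee
The transitions with $|x-y|>R$ for which $I$ contains a given point have total
rate at most $\tau$. Their contribution to $\sum{\rm rate}\cdot U_1$ is at most
$2\lambda\tau\sum_z(P(z)+Q(z))\le4\lambda\tau W$.

Now let $|x-y|\le R$. If $Q(z)$ occurs in $U_1$, there is a positive
discrepancy in $[z-R,z+R]$, so $z\in\mathcal D$. If moreover $d^-(z+M)>0$,
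there are opposite discrepancies in $[z-2M,z+2M]$ at distance at least
$M-R=M_0$, so $D(z)<\infty$. Similarly, if $P(z)$ occurs in $U_1$, there is a
negative discrepancy in $[z+M+1-R,z+M+R]$. Then $z\in\mathcal D$, and
$d^+(z)>0$ implies $D(z)<\infty$. By \eqref{PQ} and \eqref{near}, these
transitions contribute at most
\[
4m\lambda^2\sum_zw(z)\big(K\one_{\{D(z)<\infty\}}+2\beta\one_{\mathcal D}(z)\big)
\le4mK\Gamma^{D^*}\lambda^2Y+C\beta\lambda W.
\]

Finally, if $D(z)=1$, some push inside $\Lambda_z$ is a coalescence, and for
this push $U_2\ge\lambda w(z)/4$ by \eqref{slow}. A given push lies in at most
$2B+1$ of the intervals $\Lambda_z$. Hence
$\sum{\rm rate}\cdot U_2\ge r_0\lambda Y_1/(4(2B+1))$. Inserting the three
bounds in \eqref{split} proves the lemma.
\qed

\begin{lemma}\label{lem:Y}
$\cA(-Y)\le-Y+(2H+1)Y_1$.
\end{lemma}

\proof
Fix $z$ and let $F=w(z)f(z)$. A transition at $(x,y)$ can change $F$ only if
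$[x\wedge y,x\vee y]$ meets $\Lambda_z$. Such transitions have total rate at
most $\sum_kq(k)(|k|+2B+1)\le H$, the sum being over $k\neq0$. If $F'\ge0$ is
the new value, then $\phi(F-F')\le2F-F'/2$. In particular $\cA(-F)\le2HF$,
which suffices when $D(z)$ is $1$ or $\infty$.

If $2\le D(z)<\infty$, the first push of an optimal sequence multiplies $f(z)$
by $\Gamma$, and $w(z)$ by at least $e^{-\lambda}\ge1/2$. So in this case
\[
\cA(-F)\le(2H-r_0\Gamma/4)F=-F.
\]
Summing over $z$ gives the result.
\qed

\proof (of Proposition \ref{pr:W})
Consider any transition at $(x,y)$, whether or not it is possible under $r$,
and let $J=[x\wedge y-B,x\vee y+B]$. Write
\[
\cW=w(+\infty)+\sum_zw(z)g(z),\qquad g=1-e^{-\lambda\sigma^+}-\kappa\lambda f.
\]
Then $|g|\le C\lambda$ and $\sum w|g|\le2W$. The transition changes $\Psi$ by
at most $3$, and only on $J$. It changes $g$ only within distance $B$ of $x$ or
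$y$. By \eqref{slow} and \eqref{W},
\be\label{jump}
|\partial\cW|\le C\lambda\Big(\sum_{J}w|g|+w(x)+w(y)\Big)
\le C_1\lambda\min\Big\{\cW,\ \sum_{J}w\Big\}.
\ee

When both systems have rates $r$, Lemmas \ref{lem:W} and \ref{lem:Y} and the
choice of $\kappa$ give
\[
\cA\cW\le(8\tau+C\beta)\lambda W+(C\lambda-\kappa)\lambda Y.
\]
Passing to $r^1,r^2$ changes the rate of each of the three transitions at
$(x,y)$ by at most some $q'(y-x)$, with
$\sum_k|k|q'(k)\le2\delta_0\lambda\beta$. By \eqref{jump} this changes $\cA\cW$
by at most $C\delta_0\lambda^2\beta\sum_zw(z)$. By \eqref{PQ},
$\lambda\beta\sum_zw(z)\le2W$. Since $8\tau\le\epsilon/4$, we can choose
$\lambda_0$ satisfying \eqref{lambda}, $\beta_0$ and $\delta_0$ so small that
\be\label{drift}
\cA\cW\le\epsilon\lambda W/2\le\epsilon\lambda\cW.
\ee

Let $\theta=\min(\lambda_0,1/C_1)$ and $F=\cW^{\theta/\lambda}$. For $|s|\le1$
we have $e^s-1\le\phi(s)$. Hence, by \eqref{jump},
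\[
\frac{\partial F}{F}\le\exp\Big(\frac{\theta\,\partial\cW}{\lambda\cW}\Big)-1
\le\frac{\theta}{\lambda\cW}\,\phi(\partial\cW).
\]
With \eqref{drift} this gives $\sum{\rm rate}\cdot\partial F\le\theta\epsilon F$.

We check that the compensation formula applies. If $\beta=0$, the functional
$\cW$ jumps at a bounded rate, because the number of discrepancies is finite
and does not increase. If $\beta>0$, let $n_t(z)$ count the points of the
$\mathcal N^{x,y}$ up to time $t$ such that $v\le\max_i\sup r^i_{x,y}$ and
$[x\wedge y,x\vee y]$ meets $\Lambda_z$. It is a Poisson variable with mean at
most $Ct$. On $[0,t]$ the term $w(z)g(z)$ jumps at most $n_t(z)$ times, and
\[
w(z)\le2\exp\{\lambda(\sup\Phi_0+n_t(z)-\beta|z|)\}.
\]
So $\sum_z\sup_{s\le t}w_s(z)$ is integrable, and so is the sum over $z$ of the
variations of $w(z)g(z)$ on $[0,t]$. In both settings, $\cW$ is therefore a
positive pure jump process of locally integrable variation.

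It follows that $e^{-\theta\epsilon t}F_t$ is a nonnegative local
supermartingale. By the maximal inequality, outside probability $e^{-\theta a}$
we have $\cW_t\le\cW_0e^{\lambda(a+\epsilon t)}$ for all $t$. We conclude with
$W/2\le\cW\le W$.
\qed

\proof (of Theorem \ref{th:stab})
Take $\lambda=\lambda_0$. By \eqref{lambda},
\be\label{wPhi}
e^{\lambda(\Phi(z)-\beta|z|)}\le w(z)\le2e^{\lambda(\Phi(z)-\beta|z|)}.
\ee
For (a) we may assume $n\ge1$, and we take $\beta=0$. Then
$W_0\le4ne^{\lambda\sup\Phi_0}$ and $W_t\ge e^{\lambda\sup\Phi_t}$. Apply
Proposition \ref{pr:W} with $a-\lambda^{-1}\log(8n)$ in place of $a$. Since
$\theta\le\lambda$, the probability is at most $8ne^{-\theta a}$.

For (b) we may assume $\sup\Phi_0<\infty$, and by interpolation it is enough to
consider $x\in\IZ$. Take $\beta=\min(\beta_0,\epsilon)$ and
$\delta=\delta_0\lambda\beta$. Then
$W_0\le2e^{\lambda\sup\Phi_0}\sum_ze^{-\lambda\beta|z|}$ and
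$W_t\ge e^{\lambda(\Phi_t(x)-\epsilon|x|)}$, and we conclude in the same way.
\qed

\section{Hydrodynamics}\label{hydro}

We use two known results. First, Theorem \ref{th:strong} holds when $p$ has
finite range and $p(1),p(-1)>0$. The flux then vanishes at $0$ and has
Lipschitz constant $2\omega_0^{-1}\|b\|_\infty\mu_1$; see
\cite[Theorem 2.1]{bgrs3} and \cite[Theorem 2.1 and Section 3]{bgrs4}.

Second, $S_t$ is a semigroup which commutes with translations, with addition of
constants and with Euler scaling. If $G$ has Lipschitz constant $V$, then
\be\label{compare}
S^G_tU(x)-S^{\tilde G}_t\tilde U(x)\le
\sup_{|y-x|\le Vt}(U-\tilde U)(y)+t\|G-\tilde G\|_\infty .
\ee
See \cite{cl}, and \cite{kr} for the correspondence with entropy solutions.

Fix finite range kernels $p_n$ with $p_n(1),p_n(-1)>0$ and
$\sum_z|z|\,|p_n(z)-p(z)|\to0$. Let $G_n$ be their fluxes. Theorem
\ref{th:stab}(b) compares the processes with kernels $p$ and $p_n$. This
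replaces the finite propagation lemma of \cite{mrs}, which is where the third
moment was used.

\begin{lemma}\label{lem:step}
Let $\chi_\ell=\ell^{-1}\sup\{|h_t(x)-S_th_0(x)|:\,t\le\ell,\ |x|\le\ell\}$.
For every $\vartheta>0$,
\[
\lim_{\ell\to\infty}\sup_{\eta_0}\Exp\,e^{\vartheta\chi_\ell}=1.
\]
Moreover $G_n\to G$ uniformly.
\end{lemma}

\proof
Heights are $K$-Lipschitz, so $\chi_\ell\le C+\ell^{-1}n_\ell$, where $n_\ell$
is Poisson with mean $\|b\|_\infty\mu_1\ell$. Each exponential moment of
$\chi_\ell$ is thus bounded uniformly in $\ell\ge1$ and $\eta_0$. For the first
assertion it remains to prove that $\chi_\ell\to0$ in probability, uniformly in
$\eta_0$.

\emph{Step 1: the kernel $p_n$.} Information travels at bounded speed in a
finite range system \cite[Lemma 5.2]{bgrs2}, and in $S_t$ by \eqref{compare}.
So for a large fixed $A$, with probability tending to $1$ uniformly, emptying
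the sites outside $[-A\ell,A\ell]$ does not change $\chi_\ell$, and the
remaining particles stay in $[-2A\ell,2A\ell]$ up to time $\ell$. We may
therefore start from such finite configurations.

Any sequence of them has a subsequence along which $\ell^{-1}h_0(\ell\,\cdot)$
converges uniformly to some $U$. The finite range theorem gives convergence of
the empirical measures to the entropy solution $u$ with datum $-U'$. Densities
and supports are bounded, so
\[
\ell^{-1}h_{\ell t}(\ell x)\to\int_x^\infty u(y,t)dy=S^{G_n}_tU(x)
\]
in probability, uniformly in $t\le1$ and $|x|\le1$. By \eqref{compare} and
scaling, $\ell^{-1}S^{G_n}_{\ell t}h_0(\ell x)$ has the same limit. This proves
the claim for $p_n$.

\emph{Step 2: the kernel $p$.} The $G_n$ are uniformly Lipschitz and vanish at
$0$. Let $G_*$ be any uniform limit point, and define $\chi^*_\ell$ with $G_*$
in place of $G$. Let $h^n$ and $\chi^n_\ell$ refer to the process with kernel
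$p_n$ and the same initial height. By \eqref{compare},
\[
\chi^*_\ell\le\chi^n_\ell+\|G_n-G_*\|_\infty
+\ell^{-1}\sup_{t\le\ell,\,|x|\le\ell}|h_t(x)-h^n_t(x)|.
\]
Given $\epsilon>0$, Theorem \ref{th:stab}(b) applies to the two processes, in
either order, once $n$ is large. The last term is then at most $3\epsilon$
outside probability $2Ce^{-c\epsilon\ell}$. Hence $\chi^*_\ell\to0$ in
probability, and in mean, uniformly in $\eta_0$.

\emph{Step 3: $G_*=G$.} Let $\eta_0$ have a shift-invariant law with a.s.\
density $\rho$, and take $h_0(0)=0$. Then $\ell^{-1}h_0(\ell x)\to-\rho x$
locally uniformly a.s., so $\ell^{-1}S^{G_*}_\ell h_0(0)\to G_*(\rho)$ a.s.\
and boundedly. Let $\bar\nu_\ell$ be the average over $t\in[0,\ell]$ of the law
of $\eta_t$. By shift invariance and Step 2,
\be\label{current}
\bar\nu_\ell[j]=\ell^{-1}\Exp\,h_\ell(0)\longrightarrow G_*(\rho).
\ee
For $\rho\in\mathcal R$, the choice $\eta_0\sim\nu^\rho$ gives
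$G_*(\rho)=G(\rho)$.

Now let $\rho=(1-s)\rho_-+s\rho_+$ lie in a gap $(\rho_-,\rho_+)$ of
$\mathcal R$. Take a shift-invariant coupling $\eta^-\le\eta^+$ of
$\nu^{\rho_-}$ and $\nu^{\rho_+}$. Independently at each site, let $\eta_0(x)$
be $\eta^+(x)$ with probability $s$ and $\eta^-(x)$ otherwise. Then $\eta_0$
has a.s.\ density $\rho$. Any limit point of $\bar\nu_\ell$ is invariant and
shift-invariant, hence a mixture of the $\nu^{\rho'}$. It has mean density
$\rho$, and by attractiveness it lies between $\nu^{\rho_-}$ and
$\nu^{\rho_+}$. So it equals $(1-s)\nu^{\rho_-}+s\nu^{\rho_+}$. By (A2), $j$ is
continuous, and \eqref{current} gives $G_*(\rho)=G(\rho)$.
\qed

We now iterate the lemma. This is the classical argument of consistency plus
stability for numerical schemes, which also underlies \cite{bgrs1,bgrs2,bgrs3}.
Here the errors are propagated by $S_t$ and not by the particle system.
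\medskip

\proof (of Theorem \ref{th:exp})
Let $v=\lceil V\rceil$. Choose $\vartheta$ with
$4v+2\le e^{\vartheta\epsilon/2}$, and then $\ell\in\IN$ with
$\sup_{\eta_0}\Exp\,e^{\vartheta\chi_\ell}\le2$. For $k\ge0$ and $i\in\IZ$ set
\[
E_{k,i}=\ell^{-1}\sup|h_t(x)-S_th_0(x)|,\qquad
\chi_{k,i}=\ell^{-1}\sup|h_t(x)-S_{t-k\ell}h_{k\ell}(x)|,
\]
with suprema over $(t,x)\in[k\ell,(k+1)\ell]\times[i\ell,(i+1)\ell]$. Put
$E_{-1,i}=0$. By \eqref{compare} and the semigroup property,
\[
E_{k,i}\le\chi_{k,i}+\max_{|i'-i|\le v}E_{k-1,i'}.
\]
The variables $E_{k-1,i'}$ are determined at time $k\ell$. Given the past at
that time, $e^{\vartheta\chi_{k,i}}$ has mean at most $2$. Bounding the maximum
of exponentials by their sum, we obtain by induction
\[
\Exp\,e^{\vartheta E_{k,i}}\le(4v+2)^{k+1}\le e^{\vartheta\epsilon(k+1)/2}.
\]
On box $(k,i)$ we have $t+|x|\ge\ell(k+|i|-1)$. The probability in the theorem
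is therefore at most
\[
\sum_{k\ge0}\sum_{i\in\IZ}e^{\vartheta\epsilon(k+1)/2}
e^{-\vartheta a/\ell-\vartheta\epsilon(k+|i|-1)}\le Ce^{-\vartheta a/\ell}.
\]
\qed

\proof (of Theorem \ref{th:strong})
The fluxes $G^\cQ_n$ of the kernels $p_n$ are uniformly Lipschitz and vanish at
$0$. Pass to a subsequence which converges uniformly, and call its limit
$G^\cQ$. If $\omega\equiv1$, this is $G$ by Lemma \ref{lem:step}.

Let $\eta^{N,n}_.$ be the process with kernel $p_n$ started from $\eta^N_0$,
and $u_n$ the entropy solution with flux $G^\cQ_n$ and datum $u_0$. For
$\cQ$-a.e.\ $\omega$, a.s.\ for all $n$, $\alpha^N(\eta^{N,n}_{Nt})$ converges
to $u_n(x,t)dx$ uniformly on bounded time intervals.

Let $\varphi$ be a $C^1$ function with support in $(-T,T)$, and let
$\epsilon>0$. By \eqref{compare} and integration by parts,
\[
\sup_{t\le T}\Big|\int\varphi\,(u_n-u)(x,t)\,dx\Big|
\le T\|\varphi'\|_1\|G^\cQ_n-G^\cQ\|_\infty .
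\]
The rates $\omega(x)p(y-x)b$ are admissible. For large $n$, apply Theorem
\ref{th:stab}(b) in both orders with $a=\epsilon N$, conditionally on
$\eta^N_0$. The Borel--Cantelli lemma and summation by parts give, a.s.,
\[
\limsup_{N\to\infty}\,\sup_{t\le T}
\Big|\int\varphi\,d\alpha^N(\eta^N_{Nt})-\int\varphi\,d\alpha^N(\eta^{N,n}_{Nt})\Big|
\le\epsilon(1+2T)\|\varphi'\|_1 .
\]
Let $n\to\infty$ and then $\epsilon\to0$. A countable dense family of test
functions completes the proof.
\qed

\section{Large times}\label{large}

Under (A5) a finite cloud of particles spreads out. So the heights of two
clouds of equal mass become close. Proposition \ref{pr:W} converts this into a
bound on the number of discrepancies, and that number never increases. We write
$|\cdot|$ for the $\ell^1$ norm, and we may take $L$ to be an integer.

We use the following theorem of Panov \cite[Theorem 1.4]{pan}. If a continuous
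flux is affine in no neighbourhood of $\bar\rho$, then every bounded periodic
entropy solution with mean $\bar\rho$ converges to $\bar\rho$ in $L^1$ of a
period as $t\to\infty$.

\begin{lemma}\label{lem:merge}
Assume (A1)--(A5), and let $0<\gamma<1$. There are $T,c,C>0$ with the following
property. If $\eta^1_0$ is vacant outside $(-LN,LN)$, $\eta^2_0$ is vacant
outside $(LN,3LN)$, and $|\eta^1_0|=|\eta^2_0|$, then
\[
\Prob\big(|\eta^1_{TN}-\eta^2_{TN}|>24e^5\gamma N\big)\le Ce^{-cN}.
\]
\end{lemma}

\proof
By (A5) there is $0<\bar\rho\le\gamma/(8L)$ such that $G$ is affine in no
neighbourhood of $\bar\rho$. Let $\Pi=2LK/\bar\rho\ge4L$. Let $\bar u$ be the
entropy solution whose datum is $K$ on $[-L,L]+\Pi\IZ$ and $0$ elsewhere. Its
mean is $\bar\rho$, so Panov's theorem provides $T>0$ with
\[
\sup_y\int_{y-4L}^y\bar u(x,T)dx\le4L\bar\rho+\gamma/2\le\gamma .
\]
The hypotheses give $h^2_0(x)\le h^1_0(x-4LN)$, and $S_t$ preserves this
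inequality. By the comparison principle for entropy solutions,
$-\partial_xS_{TN}h^1_0(x)\le\bar u(x/N,T)$ a.e. Hence, for all $x$,
\be\label{close}
S_{TN}h^2_0(x)-S_{TN}h^1_0(x)\le S_{TN}h^1_0(x-4LN)-S_{TN}h^1_0(x)\le\gamma N.
\ee

Let $A=3L+VT$. By Theorem \ref{th:exp}, outside probability $Ce^{-cN}$ we have
$|h^i_{TN}-S_{TN}h^i_0|\le\gamma N$ on $[-AN,AN]$ for $i=1,2$. This extends to
$\IR$. Indeed $S_{TN}h^i_0$ equals $|\eta^i_0|$ on $(-\infty,-AN]$ and $0$ on
$[AN,\infty)$, while $h^i_{TN}$ is monotone and lies between these two values.
With \eqref{close}, we get
\be\label{low}
\inf_x\Phi_{TN}(x)\ge-3\gamma N .
\ee

Now apply Proposition \ref{pr:W} with
\[
\epsilon=\gamma/T,\qquad\beta=0,\qquad\lambda=1/(\gamma N),\qquad a=\gamma N.
\]
This is allowed for large $N$, and small $N$ are absorbed in $C$. Initially
$\Phi_0(\pm\infty)=0$, and $d_0^+$ equals $d_0$ on $(-\infty,LN)$ and vanishes
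elsewhere. So by \eqref{wPhi},
\[
W_0\le1+2\sum_{z<LN}\big(e^{\lambda\Phi_0(z)}-e^{\lambda\Phi_0(z+1)}\big)\le3 .
\]
Hence $W_{TN}\le6e^2$ outside probability $e^{-\theta\gamma N}$, where $\theta$
does not depend on $N$. On the other hand, \eqref{PQ} and \eqref{low} give
$W_{TN}\ge\frac12\lambda e^{-3}|d^+_{TN}|$. Thus $|d^+_{TN}|\le12e^5\gamma N$.
The masses are equal, so $|d_{TN}|=2|d^+_{TN}|$.
\qed

\proof (of Theorem \ref{th:all})
We may assume $\epsilon<1$. Take $\gamma=\epsilon/(48e^5)$ and $T$ as in Lemma
\ref{lem:merge}. For \eqref{order} we may assume by symmetry that
$|\eta^1_0|\le|\eta^2_0|$. Choose $\xi_0\le\eta^2_0$ with
$|\xi_0|=|\eta^1_0|$, and let $\zeta_0$ be $\eta^1_0$ translated by $2LN$ to
the right. By attractiveness $\xi_t\le\eta^2_t$. Two applications of the lemma
give, outside probability $2Ce^{-cN}$,
\[
|d^+_{TN}|\le|\eta^1_{TN}-\xi_{TN}|
\le|\eta^1_{TN}-\zeta_{TN}|+|\xi_{TN}-\zeta_{TN}|\le\epsilon N.
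\]
Since $|d^+_t|$ is nonincreasing, \eqref{order} follows.

Whatever the order of the masses,
$|d^+_t|-|d^-_t|=\Phi_0(-\infty)$ and $\Phi_0(+\infty)=0$. Therefore
\[
\sup\Phi_t\le|d^+_t|=\min\{|d^+_t|,|d^-_t|\}+\Phi_0(-\infty)^+
\le\min\{|d^+_t|,|d^-_t|\}+\sup\Phi_0 .
\]
So \eqref{order} takes care of all $t\ge TN$ in \eqref{alltime}. For $t\le TN$,
use Theorem \ref{th:stab}(a) with $\epsilon/(2T)$ in place of $\epsilon$,
$a=\epsilon N/2$ and $n\le2KLN$.
\qed

\section{Remaining proofs}\label{remaining}

\proof (of Proposition \ref{pr:A5})
(i) Here $G(\rho)=\mu\,\nu^\rho[b(\eta(0),\eta(1))]$ is real analytic and
nonzero on $(0,K)$. If it were affine near $0$, it would be affine on $[0,K]$.
It would then vanish identically, since $G(0)=G(K)=0$.

(ii) Let $v=\mu\,b(1,0)$. We first show that $G(\rho)<v\rho$ for $\rho>0$. By
interpolation it is enough to treat $\rho\in\mathcal R$. Since
$b(i,j)\le i\,b(1,0)$, we have $G(\rho)\le v\rho$. Equality would force
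$\nu^\rho(\eta(x)\ge1,\ \eta(x+k)=K)=0$ for all $x$ and all $k\in\Sigma$. The
support of an invariant measure is stable under pushes. So, starting in this
support, no push from a nonempty site would ever be blocked. We could then push
$K+1$ particles to one distant site, which is impossible.

Suppose now that $G(\rho)=s\rho$ on $[0,\rho_0]$. Then $0\le s<v$. Choose $R$
large and $\vartheta>0$ small, and then an integer $\ell>\max(R,1/\rho_0)$, so
that
\[
s':=\frac{b(1,0)}{\vartheta}\big(1-e^{-\vartheta(\ell-R)}\big)
\sum_{k\le R}p(k)(1-e^{-\vartheta k})>s.
\]
Start with one particle at each of $-\ell,-2\ell,\dots,-N\ell$. Let
$X_1\ge\dots\ge X_N$ be the ordered positions, each of which is nondecreasing
in time. Put $Z=\sum_ie^{-\vartheta(X_i+i\ell)}$.

If $i=1$ or $X_{i-1}-X_i>R$, then $X_i$ increases by $k\le R$ at rate at least
$b(1,0)p(k)$. Each of the other terms of $Z$ is at most
$e^{-\vartheta(\ell-R)}$ times the preceding term. Hence
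$\Exp Z_t\le Ne^{-\vartheta s't}$. Take $t=TN$ with $T>\ell/(s'-s)$. By
Markov's inequality, $X_N>st+1$ with probability tending to $1$, and then
$h_t(st)=N$.

However, $h_0$ is within distance $1$ of a function $U$ which vanishes on
$[0,\infty)$ and has $-\rho_0\le U'\le0$. For this function
$S_tU=U(\cdot-st)$. So $S_th_0(st)\le1$, which contradicts Theorem
\ref{th:exp}.
\qed

\proof (of Theorem \ref{th:sharp})
Only finite configurations are used, so the Harris construction makes sense
without (A2). Let $\gamma_k=1$ in case (i) and $\gamma_k=2^{-k}$ in case (ii).
We shall choose even integers $N_k$ inductively, with $N_1\ge8$ and
$N_{k+1}\ge4N_k^2$. Set
\[
p(\pm1)=\frac14,\qquad p(N_k)=\frac{\gamma_k}{N_k},\qquad
p(-N_k^2)=\frac{\gamma_k}{N_k^2},\qquad t_k=\frac{N_k}{8\gamma_k},
\]
and put the remaining mass at $0$.

Fix $N_1,\dots,N_{k-1}$ and write $N=N_k$. The estimates below hold as
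$N\to\infty$, uniformly in the later choices. Call \emph{short} the jumps of
sizes $\pm1$, $N_i$ and $-N_i^2$ with $i<k$. Completed by a mass at $0$, they
form a fixed finite range kernel $\hat p$ of mean zero, whose flux vanishes.
Let $J_t(x)$ be the net number of short jumps across the bond $(x-1,x)$ in the
process with kernel $p$. We claim that, uniformly in the initial configuration,
\be\label{short}
\sup_{x\in\IZ,\ t\le t_k}\Exp|J_t(x)|=o(N).
\ee

To see this, couple the processes with kernels $p$ and $\hat p$ from the same
configuration for a time $\ell$. Jumps which are not short touch a given site
at rate at most $4/N$. By Gronwall's lemma, the two processes differ at a given
site and time with probability at most $4\ell e^{2\ell}/N$. Their short
currents across a bond thus differ by at most $C_\ell/N$ in mean. By Lemma
\ref{lem:step}, the current of the $\hat p$ process is $o(\ell)$ in mean
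absolute value, uniformly in the configuration. By the Markov property, the
left side of \eqref{short} is at most
$(t_k/\ell)(o(\ell)+C_\ell/N)+C\ell$. Letting $N\to\infty$ and then
$\ell\to\infty$ proves the claim.

Divide $[-N,N)$ into consecutive blocks $I_1,\dots,I_4$ of $N/2$ sites, and
take
\[
\eta^1_0=\one_{I_1\cup I_4},\qquad\eta^2_0=\one_{I_2\cup I_4}.
\]
Then $\Phi_0\le0=\Phi_0(0)$. The jumps longer than $N$ have total rate at most
$2/N^2$ per particle, so their mean number up to time $t_k$ is $O(1)$. Up to
that time, jumps of size $N$ bring into a given block at most $N/16$ particles
in mean, and remove at most $N/16$. With \eqref{short}, at each time
$t\le t_k$ an initially empty block holds at most $N/16+o(N)$ particles in
mean. The same bound holds for the holes in an initially full block.

The jumps of size $N$ across the bond $(-1,0)$ go from $I_1$ to $I_3$ or from
$I_2$ to $I_4$. In $\eta^1_.$, a jump from $I_1$ is prevented only by a hole in
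$I_1$ or a particle in $I_3$. In $\eta^2_.$, each such jump needs a particle in
$I_1$ or a hole in $I_4$. Since $t_kp(N)=1/8$, another use of \eqref{short}
gives
\[
\Exp\,\Phi_{t_k}(0)\ge\frac18\Big(\frac N2-\frac N8\Big)-\frac18\cdot\frac N8-o(N)
=\frac N{32}-o(N).
\]
Choose $N_k$ so large that this is at least $N_k/40$. As
$\Phi_{t_k}(0)\le N_k$, we get $\Prob(\Phi_{t_k}(0)>N_k/80)\ge1/80$.

In case (i) we also require $\psi(N_k)/N_k+\psi(N_k^2)/N_k^2\le2^{-k}$. In case
(ii) we require $\psi(t_k)\le N_k/k$, and we note that
$\mu_1=\frac12+2\sum_k\gamma_k<\infty$ and $\mu=0$.
\qed

\end{document}
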